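\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{I^{(2)}}
\newcommand{\gs}{\geqslant}
\newcommand{\p}{\partial}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\title{Uniqueness of the BRST Complex by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A coisotropic ideal $J$ in a Poisson algebra $P$ gives rise to BRST
  complexes, which depend on the choice of a Tate resolution and of a charge.
  M\"uller-Lennert showed that they are all quasi-isomorphic when $P$ is the
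  algebra of polynomials on a symplectic vector space. We give a short,
  self-contained proof of this theorem. The recursion that constructs a charge
  also glues two given charges into one, and each of the given complexes is a
  reduction of the glued one by an acyclic ideal. The argument applies to every
  Noetherian Poisson algebra in characteristic zero and produces
  quasi-isomorphisms of differential graded Poisson algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian system with first class constraints is described by a Poisson
algebra $P$ and an ideal $J\subset P$ with $\{J,J\}\subset J$. Its observables
form the Poisson algebra $(P/J)^J$. The method of Batalin, Fradkin and
Vilkovisky \cite{bv,bf,ht} replaces this subquotient by a differential graded
Poisson algebra, the BRST complex. One resolves $P/J$ by adjoining variables of
negative degree, adds the dual variables, called ghosts, and solves the master
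equation $\{R,R\}=0$ for an element $R$ of degree one, the charge. Neither the
resolution nor the charge is unique, and for singular constraints infinitely
many variables may be needed.

Fisch, Henneaux, Stasheff and Teitelboim \cite{fhst} treated existence and
uniqueness under regularity hypotheses, and Stasheff \cite{stasheff}
constructed the complex for general first class ideals. Sch\"atz
\cite{schaetz} proved invariance for coisotropic submanifolds of Poisson
manifolds. Uniqueness without any regularity hypothesis is the main theorem of
M\"uller-Lennert \cite[theorem 2]{ml}, where $P=\mathbb{R}[V]$ for a
finite-dimensional symplectic vector space $V$. His proof, the only one we know
of, follows the work of Felder and Kazhdan \cite{fk} on the Lagrangian theory.
Two Tate resolutions are first made isomorphic by adding contractible pairs of
variables \cite[theorem A.2]{fk}, and these pairs are shown not to affect the
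cohomology. The isomorphism is then lifted to a Poisson isomorphism by means of
a generating function in Darboux coordinates. Finally, the two charges are
matched by an infinite product of gauge transformations. More recently,
Pi\v{s}talo \cite{pistalo} obtained a related uniqueness theorem, for
resolutions of Lie--Rinehart pairs, by homotopical algebra.

In this note we place the two complexes inside a third one instead of making
them isomorphic. Given charges $R_1,R_2$ on resolutions $T_1,T_2$, we enlarge
$T_1\otimes_P T_2$ to a resolution and correct $R_1+R_2$ to a charge on it.
The corrections can be chosen so that $R_i$ is recovered by setting to zero all
ghosts that do not belong to $T_i$. Those ghosts generate an acyclic ideal, and
the theorem follows. We need no stabilization theorem, no generating function
and no gauge transformation. As there are no Darboux coordinates either, the
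restriction on $P$ disappears. The longer route of \cite{ml} gives an
additional statement for $P=\mathbb{R}[V]$, the stable equivalence of the two
models, which we neither use nor reprove.

The tools are classical. Lemma \ref{lem:tate} is Tate's construction
\cite{tate}. Lemma \ref{lem:master} is the recursion of \cite{fhst,stasheff},
also used in \cite{ml}; we only add a record of which ghost monomials it uses.
Lemma \ref{lem:der} is a form of the homotopy invariance of the cotangent
complex \cite{quillen}, and we prove it by the retract argument familiar from
\cite{bg}. Coisotropic reduction inside a BFV space appears, for a different
purpose, in \cite{cs}. Our contribution is the gluing of the two charges and
the comparison that results from it. All the lemmas are proved below.

\section{BFV Models}
\label{sec:models}

The ground field has characteristic zero. Throughout, $P$ is a unital
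Noetherian Poisson algebra and $J\subset P$ is a coisotropic ideal, that is,
$\{J,J\}\subset J$.

Let $\MM$ be a vector space graded in negative degrees and finite-dimensional
in each of them. Choose a homogeneous basis $e_i$. The elements $e_i^*$ of the
dual basis of $\MM^*$ have degree $-\deg e_i>0$ and are called \emph{ghosts}.
The bracket of $P$ and the pairing $\{e_i,e_j^*\}=\delta_{ij}$ make
$X_0=P\otimes\Sym(\MM\oplus\MM^*)$ a graded Poisson algebra, with bracket of
degree zero. Put $T=P\otimes\Sym(\MM)$. The completion $X=\bigoplus_n X^n$ of
$X_0$ consists in degree $n$ of all formal series
\begin{align*}
  x=\sum_\mu t_\mu\,\mu, \qquad t_\mu\in T^{\,n-\deg\mu},
\end{align*}
where $\mu$ runs over the monomials in the ghosts, including $1$. We say that
$X$ is \emph{built on} $\MM$. We call $\deg\mu$ the \emph{ghost degree} of the
term $t_\mu\mu$ and write $x_p$ for the part of $x$ of ghost degree $p$, which
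is a finite sum. Convergence in $X^n$ means that every coefficient is
eventually constant.

A subspace of $X$ is \emph{monomial} if it consists of all series supported on
some given set of ghost monomials. Monomial subspaces are closed. Examples are
the ideal $\FF^pX$ of series whose terms have ghost degree at least $p$, the
ideal $I=\FF^1X$, and the ideal $\II$ of series whose terms have at least two
ghost factors. We have $X/I=T$. Since $T$ vanishes in positive degrees,
\begin{align}
  \label{eq:degree}
  X^n\subset\FF^nX .
\end{align}
For $x\in I$ the operator $\{x,-\}$ induces a $P$-linear derivation $\delta_x$
of $X/I=T$. This applies in particular to $x\in X^1$. The elementary properties
of the bracket that we use are proved in appendix \ref{sec:appendix}.

\begin{defi}[\cite{ml}]
  A \emph{Tate resolution} is an algebra $T=P\otimes\Sym(\MM)$ as above with a
  $P$-linear derivation $\delta$ of degree one such that $\delta^2=0$,
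  $\delta(T^{-1})=J$, and $H^j(T,\delta)=0$ for $j<0$. An element $R\in X^1$ is
  a \emph{BRST charge} if $\{R,R\}=0$ and $(T,\delta_R)$ is a Tate resolution.
  In this case $(X,R)$ is a \emph{BFV model} for $(P,J)$, and $X$ with the
  differential $d_R=\{R,-\}$ is its \emph{BRST complex}.
\end{defi}

We shall prove
\begin{thm}
  \label{thm:main}
  BFV models for $(P,J)$ exist. The BRST complexes of any two of them,
  $(X_1,R_1)$ and $(X_2,R_2)$, are connected by quasi-isomorphisms of
  differential graded Poisson algebras
  \begin{align*}
    X_1\longleftarrow W_1\longrightarrow Z\longleftarrow W_2\longrightarrow X_2 .
  \end{align*}
  In particular, $(P,J)$ determines the BRST cohomology up to an isomorphism of
  graded Poisson algebras.
\end{thm}
This contains \cite[theorem 2]{ml}, whose uniqueness statement is the case
$P=\mathbb{R}[V]$.

\section{Existence}
\label{sec:existence}

We state the two usual steps in a relative form, so that they can be used again
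for uniqueness.

\subsection{Tate Resolutions}

\begin{lem}
  \label{lem:tate}
  Let $\delta$ be a $P$-linear derivation of degree one of
  $U=P\otimes\Sym(\MM)$ with $\delta^2=0$ and $\delta(U^{-1})=J$. Then
  $(U,\delta)$ extends to a Tate resolution $P\otimes\Sym(\MM\oplus\NN)$.
\end{lem}
\begin{proof}
  Perform the following step for $k=1,2,\dots$. The algebra obtained so far is
  a finitely generated $P$-module in each degree. As $P$ is Noetherian, its
  cohomology $H^{-k}$ is generated by finitely many cocycles $z_j$. Adjoin
  variables $n_j$ of degree $-k-1$ with $\delta n_j=z_j$. This kills $H^{-k}$
  and leaves the complex unchanged in degrees $\gs-k$. The union of these
  algebras is a Tate resolution.
\end{proof}

\subsection{Solving the Master Equation}

Let $(T,\delta)$ be a Tate resolution and $X$ the algebra built on its
generators. We let $\delta$ act on $X$ through the coefficients,
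$\delta(t\mu)=\delta(t)\mu$.

\begin{lem}
  \label{lem:master}
  Let $Q\in X^1$ satisfy $\delta_Q=\delta$. Let $L\subset X$ be a monomial
  subspace such that $\{R,R\}\in L$ for all $R\in Q+L^1$. Then $Q+L^1$ contains
  a BRST charge.
\end{lem}
\begin{proof}
  Let $R\in Q+(L\cap\II)^1$ and put $\Omega=\{R,R\}$. Lemma \ref{lem:linear}
  gives $\delta_R=\delta$ and $\delta_\Omega=2\delta^2=0$, so
  $\Omega\in L\cap\II$. Suppose that $\Omega\in\FF^pX$ with $p\gs2$. We claim
  that the coefficients of $\Omega_p$, which lie in $T^{2-p}$, are
  $\delta$-exact.

  The Jacobi identity gives $\{R,\Omega\}=0$, hence $\delta\Omega_p=0$ by lemma
  \ref{lem:leading}. This proves the claim for $p>2$. For $p=2$ we must show
  that the coefficients lie in $J$. Write $R=A+B$ with
  $A=\sum_i\pm\delta(e_i)e_i^*$ and $B\in\II\subset\FF^2X$. By lemma
  \ref{lem:leading},
  \begin{align*}
    \Omega=\{A,A\}+\{2A+B,B\}\equiv\{A,A\}+2\delta B_2 \pmod{\FF^3X}.
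  \end{align*}
  The coefficients of $\delta B_2$ lie in $\delta(T^{-1})=J$. Since
  $\Omega\in\II$, only the terms of $\{A,A\}$ with two ghost factors
  contribute, and these are $\pm\{\delta e_i,\delta e_j\}e_i^*e_j^*$. In ghost
  degree two we have $\deg e_i=\deg e_j=-1$, so their coefficients lie in
  $\{J,J\}\subset J$. This proves the claim.

  Choose $c\in X^1$ with $2\delta c=-\Omega_p$, using only ghost monomials that
  occur in $\Omega_p$. Then $c\in L\cap\II\cap\FF^pX$, and by lemma
  \ref{lem:leading}
  \begin{align*}
    \{R+c,R+c\}=\Omega+\{2R+c,c\}\equiv\Omega_p+2\delta c=0
    \pmod{\FF^{p+1}X}.
  \end{align*}
  By \eqref{eq:degree} we may start with $R=Q$ and $p=2$, and then iterate. The
  corrections have increasing ghost degree, so their sum converges in
  $(L\cap\II)^1$. The limit $R$ satisfies $\delta_R=\delta$, and $\{R,R\}=0$ by
  continuity of the bracket.
\end{proof}

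\begin{cor}
  \label{cor:existence}
  BFV models for $(P,J)$ exist.
\end{cor}
\begin{proof}
  Apply lemma \ref{lem:tate} to the Koszul complex of a finite set of
  generators of $J$. Lemma \ref{lem:linear} provides $Q\in X^1$ with
  $\delta_Q=\delta$. Now apply lemma \ref{lem:master} with $L=X$.
\end{proof}

\section{Uniqueness}
\label{sec:uniqueness}

In section \ref{sec:extensions} we define extensions of a BFV model, and in
section \ref{sec:gluing} we show that any two models have a common extension.
Sections \ref{sec:homotopy} and \ref{sec:relating} show that every extension is
quasi-isomorphic to the model it extends.

\subsection{Extensions of BFV Models}
\label{sec:extensions}

Let $X$ be built on $\MM$ and $Z$ on $\MM\oplus\NN$, so that $X$ is a Poisson
subalgebra of $Z$. Their algebras of coefficients are
\begin{align*}
  T=P\otimes\Sym(\MM)\quad\subset\quad S=T\otimes\Sym(\NN).
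\end{align*}
Let $n_j$ be a homogeneous basis of $\NN$. We call the ghosts $e_i^*$
\emph{old} and the ghosts $n_j^*$ \emph{new}. Let $K\subset Z$ be the monomial
ideal of series in which every term contains a new ghost, and put
$W=X\oplus K$.

\begin{lem}
  \label{lem:W}
  $W$ is a Poisson subalgebra of $Z$, and the projection $W\to X$ with kernel
  $K$ is a morphism of Poisson algebras.
\end{lem}
\begin{proof}
  Each summand in the bracket of two terms loses at most one ghost factor, so
  $\{K,K\}\subset K$. Since $\{X,n_j^*\}=0$, we also have $\{X,K\}\subset K$.
\end{proof}

\begin{defi}
  A BFV model $(Z,\tilde R)$ for $(P,J)$ is an \emph{extension} of a BFV model
  $(X,R)$ for $(P,J)$ if $X\subset Z$ as above and $\tilde R\in R+K$.
\end{defi}

In this case $\tilde R\in W$. Hence $d=\{\tilde R,-\}$ preserves $W$ and $K$,
and
\begin{align}
  \label{eq:span}
  X\longleftarrow W\longrightarrow Z
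\end{align}
are morphisms of differential graded Poisson algebras. Since
$\{K,T\}\subset K$, the differential $\delta=\delta_{\tilde R}$ of $S$
restricts to $\delta_R$ on $T$. The inclusion $T\to S$ is a quasi-isomorphism,
because both algebras resolve $P/J$.

\subsection{Gluing Two Charges}
\label{sec:gluing}

\begin{lem}
  \label{lem:glue}
  Any two BFV models $(X_1,R_1)$ and $(X_2,R_2)$ for $(P,J)$ have a common
  extension.
\end{lem}
\begin{proof}
  Let $T_i=P\otimes\Sym(\MM_i)$ be the two Tate resolutions. By lemma
  \ref{lem:tate}, $T_1\otimes_PT_2$ extends to a Tate resolution
  $(S,\delta)$ with generators $\MM_1\oplus\MM_2\oplus\MM_3$. Let $Z$ be built
  on these generators, and let $K_i\subset Z$ be the ideal attached to
  $X_i\subset Z$ in section \ref{sec:extensions}. Put
  \begin{align*}
    L=K_1\cap K_2,\qquad Q=R_1+R_2+\sum_j\pm\delta(f_j)f_j^*,
  \end{align*}
  where $f_j$ is a homogeneous basis of $\MM_3$ and the signs are chosen so
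  that $\delta_Q(f_j)=\delta(f_j)$. Then $\delta_Q=\delta$ on all generators,
  by lemma \ref{lem:linear}.

  Every term of $R_2$ contains a ghost from $\MM_2^*$ by \eqref{eq:degree}, so
  $R_2\in K_1$. Likewise $R_1\in K_2$. Therefore every $R\in Q+L^1$ lies in
  $R_i+K_i$ for both $i$, and lemma \ref{lem:W} gives
  \begin{align*}
    \{R,R\}\in\{R_i,R_i\}+K_i=K_i\qquad(i=1,2).
  \end{align*}
  Thus $\{R,R\}\in L$. By lemma \ref{lem:master} some $R\in Q+L^1$ is a BRST
  charge, and $(Z,R)$ extends both models.
\end{proof}

\subsection{A Contracting Homotopy}
\label{sec:homotopy}

Fix an extension and keep the notation of section \ref{sec:extensions}. Let $D$
be the graded $S$-module of derivations of $S$ that vanish on $T$. For a map
$\theta$ of degree $k$ between complexes we write
$\p\theta=\delta\theta-(-1)^k\theta\delta$. This makes $D$ a complex.

\begin{lem}
  \label{lem:der}
  There is a linear map $h\colon D\to D$ of degree $-1$ such that
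  \begin{align*}
    \p h+h\p=\id,\qquad h(s\theta)=(-1)^{\deg s}s\,h(\theta)\quad(s\in S),
  \end{align*}
  and each value $(h\theta)(n_i)$ depends on only finitely many of the values
  $\theta(n_j)$.
\end{lem}
\begin{proof}
  We exhibit $S$ as a retract of an algebra for which the homotopy is explicit.
  Let $C=T[u_j,v_j]$ be the free graded commutative $T$-algebra with
  $\deg u_j=\deg n_j$, $\delta u_j=v_j$ and $\delta v_j=0$. Let $\kappa$ be the
  derivation of $C$ that vanishes on $T$ and on the $u_j$ and sends $v_j$ to
  $u_j$. Then $\delta\kappa+\kappa\delta$ multiplies a monomial by its number
  of factors $u_j,v_j$. Hence $T\to C$ is a quasi-isomorphism. So is $T\to S$,
  and therefore so is the surjection of differential graded $T$-algebras
  \begin{align*}
    q\colon C\to S,\qquad q(u_j)=n_j,\quad q(v_j)=\delta n_j .
  \end{align*}
  Thus $\ker q$ is acyclic.

  We construct a morphism $\sigma\colon S\to C$ of differential graded
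  $T$-algebras with $q\sigma=\id$ by descending induction on $\deg n_j$. The
  element $\delta n_j$ involves only generators of degree greater than
  $\deg n_j$, so $\sigma(\delta n_j)$ is already defined. The element
  $\sigma(\delta n_j)-v_j$ is a cocycle in $\ker q$. Write it as $\delta y_j$
  with $y_j\in\ker q$ and set $\sigma(n_j)=u_j+y_j$.

  For $\theta\in D$ of degree $k$, let $\theta^\sharp\colon C\to S$ be the
  derivation along $q$ of degree $k-1$ given by
  \begin{align*}
    \theta^\sharp(T)=0,\qquad\theta^\sharp(u_j)=0,\qquad
    \theta^\sharp(v_j)=(-1)^k\theta(n_j).
  \end{align*}
  Then $\p(\theta^\sharp)+(\p\theta)^\sharp=\theta q$. Indeed, both sides are
  derivations along $q$ that vanish on $T$. The left side sends $u_j$ to
  $\theta(n_j)$, and it sends $v_j$ to
  \begin{align*}
    (-1)^k\delta\theta(n_j)+(-1)^{k+1}\big(\delta\theta(n_j)
    -(-1)^k\theta(\delta n_j)\big)=\theta(\delta n_j).
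  \end{align*}
  Put $h\theta=\theta^\sharp\sigma$. This lies in $D$ because $q\sigma=\id$,
  and $(\p h+h\p)\theta=\theta q\sigma=\theta$. The other two properties hold
  because $(s\theta)^\sharp=(-1)^{\deg s}s\,\theta^\sharp$ and because
  $\sigma(n_i)$ involves only finitely many $v_j$.
\end{proof}

\subsection{Relating a Model to its Extensions}
\label{sec:relating}

The left map in \eqref{eq:span} is surjective with kernel $K$, and the right
map is injective with cokernel $Z/W$. We show that both complexes are acyclic.
Here $I$ and $\II$ denote ideals of $Z$.

\begin{lem}
  \label{lem:kernel}
  The complex $K$ is acyclic.
\end{lem}
\begin{proof}
  By lemma \ref{lem:linear}, the map $x\mapsto\delta_x$ identifies the series
  $x=\sum_js_jn_j^*$ with the elements of $D$. Under this identification
  $K=D\oplus(K\cap\II)$. Since $\delta_{dx}=[\delta,\delta_x]$, we have
  \begin{align}
    \label{eq:dlinear}
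    dx\equiv\p x\pmod{K\cap\II}\qquad\text{for }x\in D.
  \end{align}

  Consider the derivation of degree $-1$ that vanishes on $S$ and on the old
  ghosts and sends $n_j^*$ to $h(n_j^*)\in D$. It sends a term $s\mu$ to
  $s$ times an element of degree $\deg\mu-1$. By \eqref{eq:degree} it lowers
  the ghost degree by at most one, so it extends continuously to $Z$. By the
  last two properties in lemma \ref{lem:der} it agrees with $h$ on $D$, and we
  denote it by $h$ as well. It maps $Z$ into $K$ and preserves $\II$.

  To a term with $a$ old and $b$ new ghost factors assign the \emph{weight}
  $a+2b$, and let $\nu$ be the derivation that multiplies this term by $b$.
  The continuous derivation $\rho=dh+hd-\nu$ strictly raises the weight, as we
  check on generators. If $x$ lies in $S$ or is an old ghost, then $x$ has
  weight at most one, while the terms of $\rho(x)=h(dx)\in K$ have weight at
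  least two. If $x$ is a new ghost, then $x$ has weight two, while by
  \eqref{eq:dlinear}
  \begin{align*}
    \rho(x)\equiv(\p h+h\p)x-x=0\pmod{K\cap\II},
  \end{align*}
  so the terms of $\rho(x)$ have weight at least three.

  All these operators preserve $K$. On $K$ the operator $\nu$ is invertible and
  preserves the weight. A term of weight $w$ has ghost degree at least $w/2$,
  so the series $\sum_{m\gs0}(-\nu^{-1}\rho)^m\nu^{-1}$ converges on $K$ to an
  inverse of $\nu+\rho$. Thus $dh+hd$ is an automorphism of the complex $K$
  which induces zero on cohomology. Hence $H(K)=0$.
\end{proof}

\begin{lem}
  \label{lem:cokernel}
  The complex $Z/W$ is acyclic.
\end{lem}
\begin{proof}
  The elements of $Z/W$ are the series in the old ghosts with coefficients in
  $S/T$. The complex $S/T$ is acyclic, since $T\to S$ is a quasi-isomorphism.
  Let $x\in Z/W$ be a cocycle whose terms have ghost degree at least $p$. By
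  lemma \ref{lem:leading} we have $\delta x_p=0$, so $x_p=\delta y_p$ for some
  $y_p$ of ghost degree $p$. By the same lemma, the terms of the cocycle
  $x-dy_p$ have ghost degree at least $p+1$. Iterating, we obtain
  $x=d(y_p+y_{p+1}+\cdots)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  Existence is corollary \ref{cor:existence}. Given two models, let $Z$ be a
  common extension, which exists by lemma \ref{lem:glue}, and put
  $W_i=X_i\oplus K_i$. By lemmas \ref{lem:kernel} and \ref{lem:cokernel}, the
  morphisms $X_i\leftarrow W_i\to Z$ of \eqref{eq:span} are quasi-isomorphisms
  for $i=1,2$.
\end{proof}

\appendix

\section{Graded Poisson Algebras}
\label{sec:appendix}

The following facts are standard; compare \cite{stasheff,ml}. The notation is
that of section \ref{sec:models}, with $\FF^pX=X$ for $p\leqslant0$.

\subsection{Completion}

Let $t\mu$ be a term of ghost degree $p$ and let $x\in X_0$ have degree $m$.
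The Leibniz rule reads
\begin{align}
  \label{eq:leibniz}
  \{x,t\mu\}=\{x,t\}\mu\pm t\{x,\mu\}.
\end{align}
The first summand lies in $\FF^pX$. The second lies in $\FF^{p+m}X$ by
\eqref{eq:degree}, because $\{x,\mu\}$ has degree $p+m$. These bounds depend on
$x$ only through its degree. Hence the bracket, like the product, extends term
by term to continuous maps $X^m\times X^n\to X^{m+n}$, and
\begin{align}
  \label{eq:estimate}
  \{X^m,\FF^pX\}\subset\FF^{\,p+\min(m,0)}X .
\end{align}
The axioms of a graded Poisson algebra pass from $X_0$ to $X$ by continuity.

\subsection{Leading Terms of the Bracket}

\begin{lem}
  \label{lem:linear}
  For $x\in I$, the operator $\{x,-\}$ preserves $I$ and induces a $P$-linear
  derivation $\delta_x$ of $T$. The coefficient of $e_i^*$ in $x$ is
  $\pm\delta_x(e_i)$. The map $x\mapsto\delta_x$ induces an isomorphism of
  $T$-modules $I/\II\to\Der_P(T)$, and
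  $\delta_{\{x,y\}}=[\delta_x,\delta_y]$ for $x,y\in I$.
\end{lem}
\begin{proof}
  Each summand in the bracket of two terms loses at most one ghost factor, and
  it can lose $e_i^*$ only by pairing it with $e_i$. Hence $\{I,I\}$, $\{I,P\}$
  and $\{\II,X\}$ lie in $I$, and $\{te_j^*,e_i\}\equiv t\{e_j^*,e_i\}$ modulo
  $I$. This gives the first two statements and $T$-linearity. The map on
  $I/\II$ is bijective because a $P$-linear derivation of $T$ is freely
  determined by its values on the $e_i$. The last formula is the Jacobi
  identity.
\end{proof}

\begin{lem}
  \label{lem:leading}
  For $x\in X^1$ and $y\in\FF^pX$ we have
  $\{x,y\}\equiv\delta_x(y_p)\pmod{\FF^{p+1}X}$, where $\delta_x$ acts on the
  coefficients of $y_p$.
\end{lem}
\begin{proof}
  By \eqref{eq:estimate} we may assume that $y=t\mu$ has ghost degree $p$. In
  \eqref{eq:leibniz} we then have $\{x,t\}\equiv\delta_x(t)$ modulo $I$, and
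  $\{x,\mu\}\in X^{p+1}\subset\FF^{p+1}X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf}
I.~A. Batalin and E.~S. Fradkin.
A generalized canonical formalism and quantization of reducible gauge theories.
\emph{Phys. Lett. B}, 122:157--164, 1983.

\bibitem{bv}
I.~A. Batalin and G.~A. Vilkovisky.
Relativistic $S$-matrix of dynamical systems with boson and fermion constraints.
\emph{Phys. Lett. B}, 69:309--312, 1977.

\bibitem{bg}
A.~K. Bousfield and V.~K. A.~M. Gugenheim.
On PL de Rham theory and rational homotopy type.
\emph{Mem. Amer. Math. Soc.}, 8(179), 1976.

\bibitem{cs}
G.~Canepa and M.~Schiavina.
Double BFV quantisation of 3d gravity.
arXiv:2410.23184, 2024.

\bibitem{fk}
G.~Felder and D.~Kazhdan.
The classical master equation. With an appendix by T.~M. Schlank.
In \emph{Perspectives in Representation Theory}, Contemp. Math. 610,
Amer. Math. Soc., 2014. arXiv:1212.1631.

\bibitem{fhst}
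J.~Fisch, M.~Henneaux, J.~Stasheff, and C.~Teitelboim.
Existence, uniqueness and cohomology of the classical BRST charge with ghosts
of ghosts.
\emph{Comm. Math. Phys.}, 120:379--407, 1989.

\bibitem{ht}
M.~Henneaux and C.~Teitelboim.
\emph{Quantization of Gauge Systems}.
Princeton University Press, 1992.

\bibitem{ml}
M.~M\"uller-Lennert.
The BRST complex of homological Poisson reduction.
arXiv:1410.3327, 2014.

\bibitem{pistalo}
D.~Pi\v{s}talo.
Homotopical algebra of Lie--Rinehart pairs.
arXiv:2601.02895, 2026.

\bibitem{quillen}
D.~Quillen.
On the (co-)homology of commutative rings.
In \emph{Applications of Categorical Algebra}, Proc. Sympos. Pure Math. 17,
pages 65--87. Amer. Math. Soc., 1970.

\bibitem{schaetz}
F.~Sch\"atz.
Invariance of the BFV complex.
\emph{Pacific J. Math.}, 248(2), 2010. arXiv:0812.2357.

\bibitem{stasheff}
J.~Stasheff.
Homological reduction of constrained Poisson algebras.
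\emph{J. Differential Geom.}, 45:221--240, 1997.

\bibitem{tate}
J.~Tate.
Homology of Noetherian rings and local rings.
\emph{Illinois J. Math.}, 1:14--27, 1957.

\end{thebibliography}

\end{document}
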